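\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{ipg}[thm]{}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Gid}{Gid}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\wdt}{width}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\HH}{H}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
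\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[The Bass equality and Nakayama's lemma]{The Bass equality over
arbitrary homomorphisms and for modules that satisfy Nakayama's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R$ be a noetherian local ring and $N\ne0$ an $R$-module of finite
Gorenstein injective dimension. This dimension is shown to be $\depth R$
whenever $N$ is finite over a local homomorphism $R\to S$ of commutative
rings, with no noetherian assumption on $S$. If $R$ is a quotient of a
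Cohen--Macaulay ring, then it suffices that $N$ satisfies a form of
Nakayama's lemma, as every separated module does. Over other rings the
equality can fail for separated modules, and we give a sharp bound on the
failure.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Over a local ring, a nonzero finitely generated module of finite injective
dimension has injective dimension equal to the depth of the ring. This
theorem of Bass \cite{Ba63} remains true for modules that are finitely
generated over the target of a local homomorphism of noetherian rings; see
Avramov, Iyengar, and Miller \cite[Thm.~2.1]{AIM}. Christensen and Wu
\cite[Thm.~2.3]{CW} proved the same for Gorenstein injective dimension. Their
proof completes the target ring and uses a Cohen factorization, so it depends
on that ring being noetherian. We show that the equality does not, and that
over excellent rings no finite generation is needed at all.

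Throughout, $R$ is a commutative noetherian ring. Algebras over $R$ are
\emph{not} assumed to be noetherian.

\begin{thmA}
Let $S$ be any commutative $R$-algebra. Every finitely generated $S$-module
$N\neq 0$ with $\Gid_RN<\infty$ satisfies
\[
  \Gid_RN=\sup\{\depth R_{\fn\cap R}\mid \fn\in\Max S,\ N_\fn\ne0\}\,.
\]
In particular, $\Gid_RN=\depth R$ holds if $(R,\fm)$ is local and $\fm S$
lies in the Jacobson radical of $S$.
\end{thmA}

\noindent
This is not a formal extension of the noetherian case, for the companion
formula for Gorenstein flat dimension \cite[Thm.~4.1]{CI} breaks down in this
generality. Indeed, if $R$ is regular local of dimension $2$ and $\fp$ is a
prime of height $1$, then the local algebra $R\ltimes (R_\fp/\fp R_\fp)$ has
depth $2$ and flat dimension $1$ over $R$.

Next we dispense with the algebra. Call a module $M$ over a local ring
$(R,\fm)$ a \emph{Nakayama module} if, for every ideal $\fa$ of $R$,
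\[
  \fm\fa M=\fa M\quad\text{implies}\quad \fa M=0\,.
\]
Examples are the \emph{separated} modules, that is, those with
$\bigcap_n\fm^nM=0$, and the derived complete modules. So are the finitely
generated modules over any $R$-algebra, commutative or not, whose Jacobson
radical contains the image of $\fm$.

\begin{thmB}
Let $R$ be a quotient of a Cohen--Macaulay local ring, for instance an
excellent local ring, and let $N\ne0$ be a Nakayama module. If $\Gid_RN$ is
finite, then it equals $\depth R$. If $\id_RN$ is finite, then $R$ is
Cohen--Macaulay.
\end{thmB}

\noindent
The last assertion extends Bass's conjecture on finitely generated modules,
which was settled by Peskine, Szpiro, and Roberts. For derived complete
modules it is a result of Christensen, Ferraro, and Holm
\cite[Cor.~2.2]{CFeH}; see also Simon's work on complete modules \cite{Si}.

Unlike those results, Theorem B needs a hypothesis on $R$. For every $d\ge2$
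we exhibit a local domain of dimension $d$ and depth $1$ that has separated
modules of each injective dimension $1,\dots,d-1$. The obstruction is the
number
\[
  \eps(R)=\max\{\dim R/\fp-\dim\Rh/\fq-\depth(\Rh_\fq/\fp\Rh_\fq)
  \mid \fq\in\Spec\Rh,\ \fp=\fq\cap R\}\,,
\]
which is zero exactly when $R$ is a quotient of a Cohen--Macaulay local ring.

\begin{thmC}
Let $R$ be local and $N$ a complex with bounded, nonzero, and separated
homology. If $\Gid_RN$ is finite, then
\[
  0\le \Gid_RN-(\depth R-\inf N)\le\max\{0,\eps(R)-1\}\,.
\]
For every $R$ the upper bound is attained over some quotient ring of $R$.
Hence the Bass equality holds for all such complexes over all quotients of
$R$ if and only if $\eps(R)\le1$.
\end{thmC}

\noindent
Theorems A and B are the module cases of Theorems \ref{thm:A} and
\ref{thm:B}, and Theorem C combines Theorems \ref{thm:C} and
\ref{thm:sharp}. Corollary \ref{cor:local} extends all three equalities in
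\cite[Thm.~2.3]{CW}. As far as we know, Theorems A--C are new for injective
dimension as well. One case is left open: when $\eps(R)=1$, we do not know if
the Bass equality extends from separated modules to all Nakayama modules.

\section{Preliminaries}

\noindent
Our general reference for derived categories is \cite{book}. Complexes are
graded homologically. The numbers $\inf X$ and $\sup X$ are the lowest and
highest degrees in which $X$ has homology, and $\amp X=\sup X-\inf X$. Soft
truncations are written $\tau_{\ge j}X\to X\to\tau_{<j}X$. Complexes of
finite (Gorenstein) injective dimension are understood to have bounded
homology. The residue field at a prime $\fp$ is $k(\fp)$, and $\rad S$ is the
Jacobson radical of a ring $S$.

The following fact is used repeatedly. Suppose that $X$ has homology only in
degrees $a,\dots,b$ and that $\fa_i\HH_i(X)=0$ for ideals $\fa_i$. By
induction on truncation triangles, $\fa_a\cdots\fa_b$ annihilates $X$ in the
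derived category. It therefore annihilates the value on $X$ of every linear
functor.

\begin{ipg}\textbf{Depth and width.}\label{dw}
Let $(R,\fm,k)$ be local and let $X$ and $Y$ have bounded homology. Set
$\wdt X=\inf(k\Lt_RX)$ and $\depth X=-\sup\RHom_R(k,X)$. The depth and width
of $X_\fp$ are always taken over $R_\fp$. One has $\wdt X\ge\inf X$, with
equality if the lowest homology module $H$ has $\fm H\ne H$. One has
$\depth X\ge-\sup X$, with equality if $\HH(X)$ is $\fm$-torsion. For a
complex $F$ of finite flat dimension there are equalities, with the value
$\infty$ allowed,
\begin{align}
  \depth\RHom_R(X,Y)&=\wdt X+\depth Y\,,\label{eq:hom}\\
  \depth(X\Lt_RF)&=\depth X+\depth F-\depth R\,.\label{eq:ab}
\end{align}
The first comes from adjointness, and the second from the isomorphism
$\RHom_R(k,X\Lt_RF)\simeq\RHom_R(k,X)\otimes_k(k\Lt_RF)$; see \cite{FI}.
\end{ipg}

\begin{ipg}\textbf{The Chouinard formula.}\label{chou}
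Christensen and Sather-Wagstaff \cite[Thm.~2.2]{CS} prove that every
$R$-complex $N$ with $\Gid_RN<\infty$ satisfies
\[
  \Gid_RN=\sup\{\depth R_\fp-\wdt N_\fp\mid\fp\in\Spec R\}\,.
\]
If $\id_RN$ is finite, then it is given by the same formula
\cite[Thm.~2.10]{Ya}, so it equals $\Gid_RN$.
\end{ipg}

\begin{ipg}\textbf{Nakayama modules.}\label{nak}
Let $(R,\fm)$ be local. Separated modules are Nakayama modules, because their
submodules are separated. If $M$ is a finitely generated left module over an
$R$-algebra $S$ with $\fm S\subseteq\rad S$, then so is $\fa M$ for every
ideal $\fa$ of $R$; hence $M$ is a Nakayama module.

For a finitely generated ideal $\fj$ in a commutative ring, the derived
$\fj$-complete modules are closed under kernels, cokernels, and extensions,
and such a module $M$ is zero if $\fj M=M$. A complex is derived complete if
and only if its homology modules are. See \cite[Tag 091N]{St} for these
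facts. As $\fa M$ is the image of a map $M^n\to M$, derived $\fm$-complete
modules are Nakayama modules.
\end{ipg}

The next lemma is a variant of the approximations in \cite[Lem.~2.18]{CFH}
and \cite[Thm.~3.1]{CI}. Khatami, Tousi, and Yassemi \cite{KTY} used such
approximations to study modules finite over homomorphisms.

\begin{lem}\label{lem:approx}
Let $g$ and $j$ be integers and $N$ an $R$-complex with $\Gid_RN\le g$. There
is a bounded complex $L$ of injective modules with $L_i=0$ for $i<-g$, and a
morphism $L\to N$ in the derived category, such that
$\Tor_i^R(M,L)\to\Tor_i^R(M,N)$ is bijective for all $R$-modules $M$ and all
$i\le j$.
\end{lem}

\begin{proof}
Let $I$ be an injective resolution of $N$ with $I_i=0$ for $i\gg0$. By
\cite[Thm.~3.3]{CFH} the module $G$ of cycles in $I_{-g}$ is Gorenstein
injective, and $N$ is isomorphic to
$I'=(\cdots\to I_{-g+1}\to G\to0)$. The definition of Gorenstein injectivity
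provides an acyclic complex $C=(\cdots\to C_{-g+1}\to G\to0)$, with $C_i$
injective for $i>-g$, that stays acyclic under $\Hom_R(U,-)$ for every
injective module $U$. So the identity of $G$ lifts, degree by degree, to a
chain map $\alpha\colon I'\to C$.

The complex $\Sigma^{-1}\operatorname{Cone}\alpha$ is isomorphic to $N$ in
the derived category, and the two copies of $G$ form an acyclic subcomplex of
it. The quotient $J\simeq N$ is a complex of injective modules in degrees
$\ge-g$. Let $L$ be the subcomplex of $J$ made up of the terms of degree
$\le j+1$. Then $\inf(J/L)\ge j+2$ holds, and the claim follows.
\end{proof}

\section{The main result}

\noindent
Bass's lemma \cite[Lem.~3.1]{Ba63} rests on the divisibility of top Ext
modules. The following version for Tor carries over to Gorenstein injective
dimension, and it takes the place of completions and Cohen factorizations.

\begin{lem}\label{lem:div}
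Let $g$ be an integer, $N$ an $R$-complex with $\Gid_RN\le g$, and $\fp$ a
prime ideal. Set $j=\depth R_\fp-g$ and $T=\Tor_j^R(R/\fp,N)$. There is an
element $s\in R\setminus\fp$ such that $xsT=sT$ holds for all
$x\in R\setminus\fp$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:approx} we may replace $N$ with a bounded complex $L$ of
injective modules in degrees $\ge-g$. Every complex $Y$ then satisfies
\begin{equation}\label{eq:inf}
  \inf\RHom_R(Y,L)\ge-g-\sup Y\,.
\end{equation}
Set $e=\depth R_\fp$ and $X=\RHom_R(R/\fp,R)$, and let $M$ be the finitely
generated $R/\fp$-module $\HH_{-e}(X)$. For a resolution $P$ of $R/\fp$ by
finitely generated free modules one has
$P\otimes_RL\cong\Hom_R(\Hom_R(P,R),L)$. Thus $T\cong\HH_j\RHom_R(X,L)$, and
there is an exact sequence
\[
  \HH_j\RHom_R(\tau_{\le-e}X,L)\longrightarrow T\longrightarrow
  \HH_j\RHom_R(\tau_{>-e}X,L)\,.
\]
By \eqref{eq:inf} the complex $\RHom_R(\tau_{<-e}X,L)$ has no homology in
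degrees $\le j$, so the left-hand term is $\Ext_R^g(M,L)$. The homology of
$\tau_{>-e}X$ is finitely generated and vanishes at $\fp$, so some
$s_1\notin\fp$ annihilates the right-hand term.

Let $\bar M$ be the quotient of the $R/\fp$-module $M$ by its torsion
submodule, and choose $s_2\notin\fp$ that annihilates this submodule. Set
$s=s_1s_2$. The image $T'$ of the composite
$\Ext^g_R(\bar M,L)\to\Ext^g_R(M,L)\to T$ contains $sT$. An element
$x\notin\fp$ acts injectively on $\bar M$, and
$\Ext_R^{g+1}(\bar M/x\bar M,L)=0$, so $x$ acts surjectively on
$\Ext^g_R(\bar M,L)$ and hence on $T'$. Finally,
$T'=sT'\subseteq sT\subseteq T'$ shows that $sT=T'$.
\end{proof}

\begin{prp}\label{prp:tor}
Let $(R,\fm)$ be local and $N$ an $R$-complex with $\Gid_RN<\infty$. If
$\Tor^R_i(R/\fp,N)$ is a Nakayama module for all $i$ and all primes $\fp$,
then
\[
  \Gid_RN=\depth R-\wdt N\,.
\]
In particular, $\Gid_RN=\depth R-\inf N$ holds if $N$ is derived
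$\fm$-complete, or if it is a complex with finitely generated homology over a
left noetherian $R$-algebra $S$ with $\fm S\subseteq\rad S$.
\end{prp}

\begin{proof}
Assume $\HH(N)\ne0$, set $g=\Gid_RN$, and let $\fp$ attain the supremum in
\ref{chou}. In the notation of Lemma \ref{lem:div} one has $j=\wdt N_\fp$, so
$T_\fp\neq0$ and hence $sT\ne0$. As $T$ is a Nakayama module, $\fm sT\ne sT$.
The lemma now forces $\fp=\fm$.

In the two special cases the Tor modules are derived complete and finitely
generated over $S$, respectively, as one sees by resolving $R/\fp$ by
finitely generated free modules. Moreover $\wdt N=\inf N$; see \ref{dw} and
\ref{nak}.
\end{proof}

The proposition already contains the Bass equality of \cite{CW}. Over an
algebra that is not noetherian the Tor modules need not be finitely
generated, so a further argument is required.

\begin{thm}\label{thm:A}
Let $S$ be a commutative $R$-algebra and $N$ an $S$-complex whose total
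homology is finitely generated over $S$. If $\Gid_RN<\infty$, then
\[
  \Gid_RN=\sup\{\depth R_{\fn\cap R}-\inf N_\fn\mid\fn\in\Max S\}\,.
\]
\end{thm}

\begin{proof}
Assume $\HH(N)\ne0$ and set $g=\Gid_RN$. For a prime $\fq$ of $S$ with
contraction $\fp$, Nakayama's lemma over $S_\fq$ yields
\begin{equation}\label{eq:fib}
  \inf N_\fq=\inf\,(k(\fp)\Lt_RN)_\fq\ge\wdt N_\fp\,.
\end{equation}
By \ref{chou} the displayed supremum is therefore at most $g$.

Let $\fp$ attain the supremum in \ref{chou}, and set
$j=\wdt N_\fp=\depth R_\fp-g$. The module $\Tor_j^R(k(\fp),N)$ over the fiber
ring $k(\fp)\otimes_RS$ is nonzero, so its support contains a maximal ideal
of that ring. Let $\fq$ be the corresponding prime of $S$. By \eqref{eq:fib}
one has $\inf N_\fq=j$, so it suffices to show that $\fq$ is maximal in $S$.
Set $A=S/\fq$. This is a domain that contains $R/\fp$, and its localization
$A_\fp$ at $R\setminus\fp$ is a field.

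Consider the $S$-linear map
\[
  \iota\colon H=\Tor_j^R(R/\fp,\tau_{\ge j}N)\longrightarrow
  \Tor_j^R(R/\fp,N)=T\,.
\]
The homology of $\tau_{<j}N$ is finitely generated and vanishes at $\fq$, so
some $u\in S\setminus\fq$ annihilates $\tau_{<j}N$ in the derived category of
$S$. Hence $u$ annihilates the kernel and the cokernel of $\iota$.

The module $H\cong\HH_j(N)/\fp\HH_j(N)$ is finitely generated with
$H_\fq\ne0$, so it has a nonzero $S$-linear map to the fraction field of $A$.
Clearing denominators gives a nonzero map $f\colon H\to A$. Since $u$ acts
injectively on $A$, the map $f$ vanishes on $\operatorname{Ker}\iota$. Thus
$f'(z)=f(\iota^{-1}(uz))$ defines an $S$-linear map $f'\colon T\to A$, and
$f'\iota=uf\ne0$.

Take $s$ as in Lemma \ref{lem:div}. Then $J=f'(sT)$ is a nonzero ideal of $A$
with $xJ=J$ for every $x\in R\setminus\fp$. So $J=J_\fp$ is a nonzero ideal
of the field $A_\fp$. It follows that $A_\fp=J\subseteq A$, whence $A$ is a
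field.
\end{proof}

A derived $\fm$-complete complex $Y$ over a local ring $R$ satisfies
$Y\simeq\RHom_R(\Rh,Y)$, and in this way we view it as an $\Rh$-complex. If
the ring $S$ below is noetherian and local with maximal ideal $\fj$, then
$N^\wedge$ is $N\otimes_S\widehat S$, and the corollary becomes
\cite[Thm.~2.3]{CW}.

\begin{cor}\label{cor:local}
In the setting of Theorem \ref{thm:A}, assume that $(R,\fm,k)$ is local and
that $\fj$ is a finitely generated ideal with
$\fm S\subseteq\fj\subseteq\rad S$. Let $N^\wedge$ be the derived
$\fj$-completion of $N$. If $\Gid_RN<\infty$, then
\[
  \Gid_RN=\depth R-\inf N=-\inf\RHom_R(\operatorname{E}_R(k),N)
  =\Gid_{\Rh}N^\wedge\,.
\]
\end{cor}

\begin{proof}
Every maximal ideal of $S$ contracts to $\fm$, so the theorem gives the first
equality. Finiteness of $\Gid_RN$ implies
$-\inf\RHom_R(\operatorname{E}_R(k),N)=\depth R-\wdt N$ by
\cite[Cor.~6.5]{CH}. As $\wdt N=\inf N$, this is the second equality.

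One obtains $N^\wedge$ by completing at the generators of $\fj$, one at a
time. The completion of $N$ at $y$ is the cone of $\RHom_S(S_y,N)\to N$, and
$\RHom_S(S_y,N)$ is a shift of the cone of an endomorphism of $N^\NN$.
Products of Gorenstein injective modules are Gorenstein injective, and
finiteness of $\Gid_R$ passes to cones \cite[Prop.~9.2.15]{book}. Hence
$\Gid_RN^\wedge$ is finite.

The Koszul complex $K$ on the generators of $\fj$ satisfies
$K\otimes_SN\simeq K\otimes_SN^\wedge$. Nakayama's lemma, for finitely
generated and for derived complete modules, gives
$\inf N=\inf(K\otimes_SN)=\inf N^\wedge$. Proposition \ref{prp:tor} now
yields $\Gid_RN^\wedge=\depth R-\inf N$. Finally,
$\Gid_RY=\Gid_{\Rh}\RHom_R(\Rh,Y)$ holds for every complex $Y$ with bounded
homology by \cite[Thm.~1.7]{CS}.
\end{proof}

\section{Nakayama modules}

\noindent
From here on $(R,\fm,k)$ is local, and we set $t=\depth R$, $d=\dim R$, and
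$E=\operatorname{E}_R(k)$. The hypotheses now concern only the homology of
$N$, so Proposition \ref{prp:tor} does not apply. Instead we show that they
restrict the support of $N$.

\begin{ipg}\textbf{The invariant $\eps$.}\label{eps}
For a prime $\fp$ of $R$ set $c(\fp)=\depth R_\fp+\dim R/\fp$, and use the
same notation over $\Rh$. For $\fp\subseteq\fp'$ the standard inequality
$\depth R_{\fp'}\le\depth R_\fp+\dim(R/\fp)_{\fp'}$ gives $c(\fp')\le c(\fp)$.
For $\fq\in\Spec\Rh$ and $\fp=\fq\cap R$, flatness of $R_\fp\to\Rh_\fq$ gives
\[
  c(\fp)-c(\fq)=\dim R/\fp-\dim\Rh/\fq-\depth(\Rh_\fq/\fp\Rh_\fq)\ge0\,,
\]
and $\eps(R)$ is the largest of these numbers. Evidently
$\eps(R/\fa)\le\eps(R)$ holds for every proper ideal $\fa$, and $d\le2$
implies $\eps(R)\le1$.

One has $\eps(R)=0$ if and only if all formal fibers of $R$ are
Cohen--Macaulay and all the rings $\Rh/\fp\Rh$ are equidimensional. By
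Ratliff's theorem \cite[Thms.~31.6 and 31.7]{Ma}, the latter condition says
that $R$ is universally catenary. By Kawasaki's theorem \cite[Cor.~1.2]{Ka},
the two conditions together say that $R$ is a quotient of a Cohen--Macaulay
local ring.
\end{ipg}

\begin{ipg}\textbf{The dualizing complex.}\label{dc}
Let $D$ be the dualizing complex of $\Rh$ in which $D_i$ is the sum of the
injective hulls of the modules $\Rh/\fq$ of dimension $i$. Local duality
gives $\inf D_\fq=c(\fq)$, and in particular $\inf D=t$. For $n\ge t$ set
\[
  \fB_n=\prod_{i=t}^n\ann_{\Rh}\HH_i(D)\qquad\text{and}\qquad
  \fb_n=\fB_n\cap R\,.
\]
The use of such products to annihilate homology goes back to Roberts
\cite{Ro}. One has $\fm\supseteq\fb_t\supseteq\fb_{t+1}\supseteq\cdots$, and
a prime $\fq$ contains $\fB_n$ if and only if $c(\fq)\le n$. For
$\fp\in\Spec R$ we claim that
\begin{equation}\label{eq:c}
  \fp\supseteq\fb_n\quad\text{implies}\quad c(\fp)\le n+\eps(R)\,.
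\end{equation}
Indeed, $R/\fb_n$ embeds in $\Rh/\fB_n$, so $(\Rh/\fB_n)_\fp\neq0$. Thus
there is a prime $\fq\supseteq\fB_n$ with $\fq\cap R\subseteq\fp$, and
$c(\fp)\le c(\fq\cap R)\le c(\fq)+\eps(R)$.
\end{ipg}

\begin{lem}\label{lem:ann}
Let $N$ be an $R$-complex with $\Gid_RN<\infty$ and $\inf N=0$. Assume that
one of the following conditions holds.
\begin{enumerate}
\item[(a)] The modules $\HH_j(N)$ are separated.
\item[(b)] The modules $\HH_j(N)$ are Nakayama modules, and $\eps(R)=0$.
\end{enumerate}
For every $j\ge0$ a power of $\fb_{t+j}$ then annihilates $\HH_j(N)$.
\end{lem}

\begin{proof}
Fix $j\ge0$ and assume by induction that the claim holds in degrees
$0,\dots,j-1$. Set $\fb=\fb_{t+j}$. Set $\fc=\fm$ in case (a) and $\fc=\fb$
in case (b). By Lemma \ref{lem:approx} there is a bounded complex $L$ of
injective modules with $\HH_i(L)\cong\HH_i(N)$ for $i\le j$. Then
\[
  F=\Rh\otimes_R\Hom_R(L,E)
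\]
is a bounded complex of flat $\Rh$-modules with
$\HH_{-i}(F)\cong\Rh\otimes_R\Hom_R(\HH_i(L),E)$. In particular,
$\sup F\le0$.

We first show that
\begin{equation}\label{eq:supF}
  \sup F_\fq\le t-c(\fq)\quad\text{for every prime }\fq\supseteq\fc\Rh\,.
\end{equation}
In case (a) this is clear, as $\fq$ is the maximal ideal and $c(\fq)=t$. In
case (b) set $\fp=\fq\cap R$. By \eqref{eq:c} one has
$c(\fq)=c(\fp)\le t+j$. Suppose $0\le i<c(\fq)-t$. Then $i<j$, and
\eqref{eq:c} shows that $\fp$ does not contain $\fb_{t+i}$. So
$\HH_{-i}(F)_\fq=0$ by the induction hypothesis, which proves
\eqref{eq:supF}.

Set $I=D\otimes_{\Rh}F$. As $F$ has finite flat dimension, there is an
isomorphism $F\simeq\RHom_{\Rh}(D,I)$; see \cite[Thm.~(3.2)]{AF}. Localize it
at a prime $\fq\supseteq\fc\Rh$. From \eqref{eq:hom} and \eqref{eq:supF} one
gets
\[
  \depth I_\fq=\depth F_\fq-c(\fq)\ge-\sup F_\fq-c(\fq)\ge-t\,.
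\]
Thus the injective hull of $\Rh/\fq$ does not occur in degrees above $t$ in
the minimal injective resolution of $I$. For $n\ge1$ the complex
$W=\RHom_{\Rh}(\Rh/\fc^n\Rh,I)$ therefore has $\sup W\le t$.

It follows that $\sup\RHom_{\Rh}(\tau_{>t+j}D,W)<-j$. So
$\HH_{-j}\RHom_{\Rh}(D,W)$ is a quotient of
$\HH_{-j}\RHom_{\Rh}(\tau_{\le t+j}D,W)$, and hence it is annihilated by
$\fB_{t+j}$. On the other hand, adjointness and flat base change give
\[
  \RHom_{\Rh}(D,W)\simeq\RHom_{\Rh}(\Rh/\fc^n\Rh,F)
  \simeq\Rh\otimes_R\Hom_R(R/\fc^n\Lt_RL,E)\,.
\]
The functor $\Rh\otimes_R\Hom_R(-,E)$ is exact and faithful, so $\fb$
annihilates $\Tor_j^R(R/\fc^n,L)$ for every $n$.

Set $H=\HH_j(N)$. By the induction hypothesis a power $\fb^r$ annihilates
$\tau_{<j}L$ in the derived category. The exact sequence
\[
  \Tor_{j+1}^R(R/\fc^n,\tau_{<j}L)\longrightarrow H/\fc^nH
  \longrightarrow\Tor_j^R(R/\fc^n,L)
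\]
now shows that $\fb^{r+1}H\subseteq\fc^nH$ holds for all $n$. In case (a)
this gives $\fb^{r+1}H=0$. In case (b) take $n=r+2$ to get
$\fb^{r+1}H=\fm\fb^{r+1}H$, so again $\fb^{r+1}H=0$.
\end{proof}

\begin{thm}\label{thm:C}
Let $R$ be any local ring and $N$ a complex with nonzero homology and
separated homology modules. If $\Gid_RN<\infty$, then
\[
  0\le\Gid_RN-(\depth R-\inf N)\le\max\{0,\eps(R)-1\}\,.
\]
\end{thm}

\begin{proof}
After a shift, $\inf N=0$. Then $\wdt N=0$, so $\fm$ contributes the value
$t$ to the supremum in \ref{chou}. Let $\fp\ne\fm$ be a prime for which
$j=\inf N_\fp$ is finite. By Lemma \ref{lem:ann} it contains $\fb_{t+j}$, and
\eqref{eq:c} yields
\[
  \depth R_\fp-\wdt N_\fp\le c(\fp)-1-j\le t+\eps(R)-1\,.\qedhere
\]
\end{proof}

Part (b) below is proved by Hochster's method of big Cohen--Macaulay modules.
By work of Hochster \cite{Ho} and Andr\'e \cite{An}, every noetherian local
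ring $A$ has a module of depth $\dim A$.

\begin{thm}\label{thm:B}
Let $R$ be a quotient of a Cohen--Macaulay local ring. Let $N$ be a complex
with nonzero homology whose homology modules are Nakayama modules.
\begin{enumerate}
\item[(a)] If $\Gid_RN<\infty$, then $\Gid_RN=\depth R-\inf N$.
\item[(b)] If $\id_RN<\infty$, then $\amp N\ge\dim R-\depth R$.
\end{enumerate}
\end{thm}

\begin{proof}
One has $\eps(R)=0$, and we may assume $\inf N=0$. The proof of Theorem
\ref{thm:C}, with case (b) of Lemma \ref{lem:ann} in place of case (a), gives
part (a).

For part (b) set $F=\Hom_R(N,E)$. This complex has finite flat dimension,
$\inf F=-\amp N$, and $\depth F=\wdt N=0$. If $\HH_{-j}(F)_\fp\ne0$, then
$\fp$ contains $\fb_{t+j}$ by Lemma \ref{lem:ann}. So \eqref{eq:c} gives
\begin{equation}\label{eq:dF}
  \depth F_\fp\ge-\sup F_\fp\ge c(\fp)-t\quad\text{for all }\fp\in\Spec R\,.
\end{equation}

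Fix a prime $\fp_0$ with $\dim R/\fp_0=d$. Let $\fp$ be minimal among the
primes that contain $\fp_0$ and have $\depth F_\fp<\infty$; note that $\fm$
is such a prime. As $R$ is catenary, $(R/\fp_0)_\fp$ has dimension
$h=d-\dim R/\fp$. Choose a module $B$ of depth $h$ over this ring, and set
$Y=B\Lt_{R_\fp}F_\fp$.

By \eqref{eq:ab} the depth of $Y$ is finite. For a prime $\fp'\subsetneq\fp$
one has $B_{\fp'}=0$ or $\depth F_{\fp'}=\infty$, and hence
$\depth Y_{\fp'}=\infty$. The minimal injective resolution of $Y$ therefore
consists of $\fp$-torsion modules, so
$\depth Y=-\sup Y\le-\inf Y\le\amp N$. Now \eqref{eq:ab} and \eqref{eq:dF}
yield
\[
  \amp N\ge h+\depth F_\fp-\depth R_\fp\ge h+\dim R/\fp-t=d-t\,.\qedhere
\]
\end{proof}

\section{Sharpness}

\noindent
We construct complexes that attain the bound in Theorem \ref{thm:C}, and then
give examples among modules. The first lemma goes back to Bass \cite{Ba62};
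we include a proof.

\begin{lem}\label{lem:cm}
For $0\le h<d$ there is a prime $\fp$ with $\dim R/\fp=d-h$ such that $R_\fp$
is Cohen--Macaulay of dimension $h$.
\end{lem}

\begin{proof}
The case $h=0$ is clear. Suppose that $\fp$ works for some $h\le d-2$. Choose
$\mathbf x=x_1,\dots,x_h$ in $\fp$ that form an $R_\fp$-regular sequence.
There is an $s\in\fm\setminus\fp$ such that $\mathbf x$ is $R_s$-regular and
$\fp R_s$ is the only associated prime of $R_s/(\mathbf x)$. Extend $s$ to a
system of parameters $s,y,\dots$ for $R/\fp$, and choose a prime
$\fp'\supseteq\fp+(y)$ with $\dim R/\fp'=d-h-1$. Then $s\notin\fp'$, so
$\mathbf x,y$ is $R_{\fp'}$-regular. As $\dim R_{\fp'}\le h+1$, the prime
$\fp'$ works for $h+1$.
\end{proof}

\begin{lem}\label{lem:raise}
Let $R$ be a local domain and $Y$ a complex with bounded and separated
homology. Let $i$ and $h$ be integers such that $\HH_i(Y)$ is not a torsion
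module, $1\le h<d$, and $\id_RY\le h-i$. There is a complex $N$ with
$\id_RN=h-i$ whose homology is separated and is nonzero in exactly the same
degrees as that of $Y$.
\end{lem}

\begin{proof}
Choose $\fp$ as in Lemma \ref{lem:cm}, and let $\omega$ be the canonical
module of the completion of $R_\fp$. That ring is flat over $R$, so $\omega$
is a torsion-free $R$-module with $\id_R\omega\le h$. Also
$k(\fp)\otimes_R\omega\ne0$. The localization $U$ of $\omega$ at the zero
ideal of $R$ is an injective $R$-module, and $\id_R(U/\omega)\le h-1$.

Replace $Y$ by a direct sum of so many copies of itself that $\HH_i(Y)$ has a
free submodule that maps onto $U$. Since $U$ is injective, this map extends
to the quotient of $Y_i$ by the boundaries. The result is a chain map
$f\colon Y\to\Sigma^iU$ with $\HH_i(f)$ surjective. Define $N$ by the exact
sequence
\[
  0\longrightarrow N\longrightarrow Y\longrightarrow\Sigma^i(U/\omega)
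  \longrightarrow0\,.
\]
It yields $\id_RN\le h-i$ and $\HH_n(N)\cong\HH_n(Y)$ for $n\ne i$, and it
identifies $\HH_i(N)$ with the preimage of $\omega$ in $\HH_i(Y)$. So the
homology of $N$ is as claimed.

The map $f$ restricts to a chain map $N\to\Sigma^i\omega$ that is surjective
in homology. The composite $\HH_i(N)\to\omega\to k(\fp)\otimes_R\omega$ is
thus nonzero, and it factors through $\Tor_i^R(k(\fp),N)$. Hence
$\wdt N_\fp\le i$, and \ref{chou} gives $\id_RN\ge h-i$.
\end{proof}

\begin{thm}\label{thm:sharp}
Every local ring $R$ with $\eps(R)>0$ has a quotient domain $R'$ with the
following properties.
\begin{enumerate}
\item[(a)] For $1\le n\le\eps(R)-1$ there is an $R'$-complex $N$ with
bounded, nonzero, and separated homology such that
$\id_{R'}N=\depth R'-\inf N+n$.
\item[(b)] There is an $R'$-complex $N$ of finite injective dimension whose
homology is nonzero and consists of Nakayama modules, such that
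$\amp N=\dim R'-\depth R'-\eps(R)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\fq$ attain the maximum that defines $\eps=\eps(R)$, and replace $R$ by
$R'=R/(\fq\cap R)$. Then $\fq\cap R=0$, and $i=c(\fq)$ equals $d-\eps$. As
$\HH_i(D)_\fq\ne0$, some element of $\HH_i(D)$ has its annihilator inside
$\fq$. So $\HH_i(D)$ is not a torsion $R$-module. Moreover $\id_RD\le0$ and
$\inf D=t$, and the homology of $D$ is separated because it is finitely
generated over $\Rh$. Part (a) is now Lemma \ref{lem:raise} with $Y=D$ and
$h=i+n$.

For (b) take the complex $N=(0\to D_i\to\cdots\to D_0\to0)$ of injective
$R$-modules. It has the same homology as $D$ in degrees below $i$, and
$\HH_i(N)$ maps onto $\HH_i(D)$. Hence $\amp N=i-t=d-t-\eps$. For a nonzero
ideal $\fa$ the module $\fa\HH_i(D)$ is nonzero and separated. It is a
quotient of $\fa\HH_i(N)$, so $\fm\fa\HH_i(N)\ne\fa\HH_i(N)$. Thus $\HH_i(N)$
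is a Nakayama module.
\end{proof}

Part (a) completes the proof of Theorem C; for $\eps(R)\le1$ the bound $0$ is
attained by $D$. Part (b) shows that the conclusions of Theorem \ref{thm:B}
hold over all quotients of a local ring only if that ring is a quotient of a
Cohen--Macaulay ring.

\begin{exa}\label{exa:mod}
\emph{For every $d\ge2$ there is a local domain of dimension $d$ and depth
$1$ with separated modules of each injective dimension $1,\dots,d-1$.}

By Lech's theorem \cite{Le}, a complete noetherian local ring of positive
depth that contains $\mathbb Q$ is the completion of a noetherian local
domain. Let $R$ be such a domain with
\[
  \Rh=\mathbb Q[\![x_1,\dots,x_d,y]\!]/(x_1y,\dots,x_dy)\,.
\]
It has dimension $d$ and depth $1$. The minimal primes $(y)$ and
$(\mathbf x)$ of $\Rh$ contract to zero, so $R$ embeds in $A=\Rh/(y)$ and in
the discrete valuation ring $V=\Rh/(\mathbf x)$. Let $Q$ be the fraction
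field of $V$. Set $E_A=(0:_Ey)$ and $E_V=(0:_E\mathbf x)\cong Q/V$. As
$(y)\cap(\mathbf x)=0$, Matlis duality gives $E=E_A+E_V$.

Let $\pi\colon Q^{(\NN)}\to E_V^{(\NN)}$ be the surjection with kernel
$V^{(\NN)}$. The $R$-module $E_A^{(\NN)}$ is countably generated. It is also
a quotient of an injective $R$-module, because $E_A$ is a quotient of
$\Hom_A(\operatorname{Frac}A,E_A)$, which is a vector space over the fraction
field of $R$. Lifting a surjection $R^{(\NN)}\to E_A^{(\NN)}$ to this
injective module, one can extend it to an $R$-linear map
$\phi\colon Q^{(\NN)}\to E_A^{(\NN)}$. Consider
\[
  \psi=\pi+\phi\colon Q^{(\NN)}\longrightarrow E^{(\NN)}\,.
\]
Its image contains $\psi(V^{(\NN)})=E_A^{(\NN)}$, and hence also the image of
$\pi$. So $\psi$ is a surjection of injective $R$-modules, and its kernel $Y$
has $\id_RY\le1$. The module $Y$ is torsion-free, and it is nonzero because
$E$ is torsion. For $u\in Y$ the element $\pi(u)=-\phi(u)$ is annihilated by
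$y$. Thus $Y\subseteq(y^{-1}V)^{(\NN)}$, and $Y$ is separated.

Lemma \ref{lem:raise} with $i=0$ now gives the desired modules. Here
$\eps(R)=d-1$, so the bound in Theorem \ref{thm:C} is attained by a module.
\end{exa}

Let $N$ be finitely generated over an $R$-algebra $S$ with
$\fm S\subseteq\rad S$. We have proved the Bass equality for $N$ if $S$ is
left noetherian, if $S$ is commutative, or if $R$ is a quotient of a
Cohen--Macaulay ring. It can fail when none of these conditions holds.

\begin{exa}
Take $R$ as in Example \ref{exa:mod} with $d\ge4$. Take $\omega\subseteq U$
as in the proof of Lemma \ref{lem:raise} with $h=3$. By \ref{chou} one has
$\id_R\omega=3$, so $\id_R(U/\omega)=2$. Let $Z$ and $B$ be the cycles and
boundaries in $D_1$. The sequence $0\to Z\to D_1\to D_0\to0$ is exact, so the
module $N=Z\oplus U/\omega$ has $\id_RN=2>\depth R$.

The ring $\Rh\times R$ acts on the two summands of $N$ and preserves
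$N'=B\oplus U/\omega$. Let $J$ be the set of $R$-linear endomorphisms of $N$
that vanish on $N'$ and have image in $N'$. Let $S$ be the ring of
endomorphisms generated by $\Rh\times R$ and $J$. Then $J$ is an ideal of $S$
with $J^2=0$, and $S/J$ is a quotient of $\Rh\times R$. Hence
$\fm S\subseteq\rad S$.

The module $N/N'=\HH_1(D)$ is finitely generated over $\Rh$. Its support
contains the prime $(\mathbf x)$, as $c((\mathbf x))=1$, so the class of some
$z\in N$ has zero annihilator in $R$. Since $N'$ is a quotient of the
injective $R$-module $D_2\oplus U$, it follows that $Jz=N'$. Thus $N$ is
finitely generated over $S$.
\end{exa}

\end{document}
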